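\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bbm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\renewcommand{\k}{\mathbbm{k}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\z}{\underline{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Specm}{\operatorname{Specm}}

\begin{document}
\title[The centre and the Azumaya locus of $U(W(2))$]{The centre and the Azumaya locus of the second Witt--Jacobson Lie algebra: a short proof}
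\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B35, 17B50. Secondary 16H05}

\begin{abstract}
Let $\L$ be the Lie algebra of derivations of $\k[x,y]/(x^p,y^p)$, where $\k$ is algebraically closed of characteristic $p>3$. Ma and Premet lifted the two basic symmetric invariants of $\L$ to the centre of $U(\L)$, found the relations satisfied by the lifts, and determined the Azumaya locus. We give a short proof of all three results. The first invariant is lifted by averaging over the antipode. The second lift is obtained from the first by a division in $U(\L)$. A closed formula for the differential of the second invariant then yields the Azumaya locus without any classification of linear functions on $\L$.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{}
Let $\k$ be an algebraically closed field whose characteristic $p$ is at least $5$. Put $\O=\k[x,y]/(x^p,y^p)$, $\m=(x,y)$ and $\L=\Der\O=\O\del_x\oplus\O\del_y$. This is the simple restricted Lie algebra $W(2)$, of dimension $n=2p^2$; here $X^{[p]}$ is the $p$-th power of $X$ in $\End\O$. Giving $x$ and $y$ degree one defines the {\it standard grading} $\L=\bigoplus_{i=-1}^{2p-3}\L_i$.

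The group $G=\Aut\O$ is connected, its Lie algebra is $\L_{(0)}=\m\L$, and it preserves each subspace $\m^{i+1}\L=\bigoplus_{j\ge i}\L_j$. Its rational characters are the powers of $\delta$, the determinant on $\m/\m^2$. A vector on which $G$ acts through $\delta^m$ is a {\it semi-invariant of weight} $m$.

Write $S=\bigoplus_\ell S_\ell$ for $S(\L)=\k[\L^*]$ and $S^p$ for its subring of $p$-th powers. The differential $(df)_\xi$ of $f\in S$ at $\xi\in\L^*$ is an element of $\L$. If $f\in S^\L$, it lies in the stabiliser $\L_\xi=\{Y\in\L\mid\xi([Y,\L])=0\}$. We call $\xi$ {\it regular} if $\dim\L_\xi$ is as small as possible. The regular functions form an open set $\L^*_{\rm reg}$, with complement $\L^*_{\rm sing}$.

Let $U=U(\L)$, with PBW filtration $(U_\ell)$ and symbol maps $\sigma_\ell\colon U_\ell\to S_\ell$. The principal symbol of $c\ne0$ is denoted by $\gr c$. Let $Z$ be the centre of $U$ and $Z_p$ the $p$-centre. The map $Y\mapsto Y^p-Y^{[p]}$ extends to a $G$-equivariant $p$-semilinear ring isomorphism $S\to Z_p$, written $f\mapsto f(\z)$. It multiplies weights by $p$, and $\gr f(\z)=f^p$ for homogeneous $f$. Let $\Psi\colon\Specm Z\to\L^*$ be the map for which $f(\z)$ takes the value $f(\Psi(P))^p$ at $P$. The {\it Azumaya locus} $\Omega$ is the set of $P\in\Specm Z$ such that $U/PU\cong{\rm Mat}_N(\k)$, where $N$ is the PI-degree of $U$.

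\subsection{}
For $f\in\O$ let $\Res f$ be the coefficient of $x^{p-1}y^{p-1}$ in $f$. For $X,Y\in\L$ put
$$\nu(X,Y)=X(x)Y(y)-X(y)Y(x),\qquad\omega(X,Y)=\Res\nu(X,Y).$$
The pairing $\Res(fh)$ on $\O$ and the alternating form $\omega$ on $\L$ are non-degenerate. So each $\xi\in\L^*$ equals $\omega(J\xi,\cdot\,)$ for a unique $J\xi\in\L$. By \cite[Theorem~1]{Pr92}, the characteristic polynomial of $X\in\L$ on $\O$ has the form $T^{p^2}+\psi(X)T^p+\psi_0(X)T$. Put $\dv X=\del_x(X(x))+\del_y(X(y))$ and
$$\Phi_X=\nu(X,X^{[p]}),\qquad q_X=(X+2\dv X)^{p-1}(1),$$
where $\dv X$ acts on $\O$ by multiplication. Following \cite{MP}, we set, for $X=J\xi$,
$$F_1(\xi)=\Res\Phi_X,\qquad F_2(\xi)=\psi(X)+q_X(0)^p,\qquad w(\xi)=\Phi_X(0).$$
Thus $F_1,w\in S_{p+1}$ and $F_2\in S_{p^2-p}$. We shall prove the three main theorems of Ma and Premet \cite{MP}.

\begin{Theorem}\label{main1}
There are semi-invariants $u,v\in Z$, of weights $p(p-2)$ and $p(p-1)(p-2)$, with $\gr u=F_1$ and $\gr v=F_2$. The monomials $F_1^iF_2^j$ and $u^iv^j$ with $0\le i,j<p$ form bases of $S^\L$ over $S^p$ and of $Z$ over $Z_p$, respectively. In particular, $\gr Z=S^\L$.
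\end{Theorem}

\begin{Theorem}\label{main2}
The function $w$ is a nonzero semi-invariant of weight $p^2-p-1$, and
\begin{equation}\label{rel}
u^p+uv=F_1(\z),\qquad v^p-w(\z)^{p-2}u=F_2(\z)
\end{equation}
are defining relations for the commutative $Z_p$-algebra $Z$. They realise $\Specm Z$ as a complete intersection in $\mathbb{A}^{n+2}$.
\end{Theorem}

\begin{Theorem}\label{main3}
One has $\Omega=\Psi^{-1}(\L^*_{\rm reg})$.
\end{Theorem}

\subsection{}
In \cite{MP}, the element $u$ comes from a calculation with differential operators over $U$, and $v$ from the Baker--Campbell--Hausdorff series over $\mathbb{Z}_{(p)}$. The relations are found with the help of restricted Poisson structures. The proof of Theorem~\ref{main3} goes through normal forms of linear functions, their stabilisers and their degenerations. Bedratyuk \cite{Bed26} independently found bases of $S^\L$ and $Z$, for all $p>2$. He lifts invariants by means of operators built from the Hopf structure of $U$, and does not treat the relations or the Azumaya locus. In both papers the invariance of the second generator has to be proved before it is lifted.

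Our proof rests on two observations. The first is that $u$ divides $F_1(\z)$ in $U$, for reasons of weight alone. We can therefore take the first relation in \eqref{rel} as the {\it definition} of $v$. No lifting procedure is needed for $F_2$, and its invariance is a by-product. Only $F_1$ has to be lifted, and for this it is enough to average a homogeneous preimage over the antipode. The second observation is the formula
\begin{equation}\label{grad}
(dF_2)_\xi=\Phi_X^{\,p-2}X\qquad(X=J\xi).
\end{equation}
We show that $\xi$ is regular precisely when this vector field is nonzero. This replaces the normal forms, the case analysis and the degenerations.

Several ideas are taken from \cite{MP}: the duality $J$, the calculation of $dF_1$ and its $p$-th power, the slice and the weight count on it, and the use of the Jacobian matrix of \eqref{rel}. Both \cite{MP} and \cite{Bed26} use the standard grading to kill lower order terms, and both make auxiliary use of the antipode. Lemma~\ref{power} is a version of \cite[Lemma~3.5]{MP} with an elementary proof. For the Melikian algebra, Ma \cite{Ma} produces new central elements by subtracting elements of the $p$-centre from $p$-th powers.

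No result of \cite{MP}, \cite{Bed26} or \cite{Ma} is assumed below. Apart from standard facts and the form of the characteristic polynomial, we quote only the coincidence of $\Omega$ with the smooth locus \cite{PS99}. It is needed for Theorem~\ref{main3} alone, and is also used in \cite{MP}.

\section{Symmetric invariants and regular linear functions}

\subsection{}
Throughout, $X$ stands for $J\xi$, and we put
$$r=p^2-p-1,\qquad H(\xi)=\Phi_X^{\,p-2}X.$$
The polynomial map $H\colon\L^*\to\L$ is homogeneous of degree $r$. We shall use Hochschild's formula \cite{Hoch}: if $Y$ is a derivation of a commutative $\k$-algebra and $f$ is an element of that algebra, then
\begin{equation}\label{hoch}
(fY)^{[p]}=f^pY^{[p]}+(fY)^{p-1}(f)\,Y.
\end{equation}

\begin{Lemma}\label{cov}
The functions $F_1$ and $w$ are semi-invariants of weights $p(p-2)$ and $r$, and $F_1\in S^\L$. Moreover, $H(g\xi)=\delta(g)^{-p(p-1)(p-2)}gH(\xi)$ for $g\in G$.
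\end{Lemma}

\begin{proof}
Extend scalars to $R=\k$ or $R=\k[\epsilon]/(\epsilon^2)$, and let $g$ be an automorphism of the $R$-algebra $R\otimes\O$. Let $\{f,h\}=\del_x(f\del_yh)-\del_y(f\del_xh)$ be the Jacobian of $f$ and $h$, and put $j=\{gx,gy\}$. The chain rule gives
$$j\,\nu(gY,gY')=g\big(\nu(Y,Y')\big),\qquad j\,g(\{f,h\})=\{gf,gh\}.$$
In particular, $j$ is a unit. The Jacobians span the kernel of $\Res$, so there is $\rho\in R^\times$ with $\Res(j\,g(f))=\rho\Res f$ for all $f$. It follows that $J(g\xi)=\rho^{-1}j^2\,gX$. By \eqref{hoch} we have $\Phi_{fY}=f^{p+1}\Phi_Y$. Hence
$$\Phi_{J(g\xi)}=\lambda\,j\,g(\Phi_X),\qquad\text{where }\lambda=\rho^{-p-1}j^{2p}.$$
Since $j^p\in R$, we have $\lambda\in R$, and therefore
$$F_1(g\xi)=\lambda\rho\,F_1(\xi),\qquad H(g\xi)=\lambda^{p-2}\rho^{-1}j^p\,gH(\xi).$$
Taking $g=1+\epsilon D$ with $D\in\L$, we see that $\L$ preserves $\k F_1$. As $\L=[\L,\L]$, it annihilates $F_1$.

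Now let $R=\k$. Then $j(0)=\delta(g)$, so $j^p=\delta(g)^p$ and $w(g\xi)=\lambda\delta(g)w(\xi)$. The maps $f\mapsto j\,g(f)$ define a rational action of $G$, so $\rho$ is a character. Evaluating it on diagonal substitutions gives $\rho=\delta^p$. Thus $\lambda=\delta^{p-p^2}$, and the weights are as stated.
\end{proof}

\begin{Lemma}\label{diff}
For every $\xi\in\L^*$ we have $H(\xi)\in\L_\xi$ and $(dF_1)_\xi=X^{[p]}-q_XX$. Furthermore,
\begin{equation}\label{nu}
\nu\big(X,(dF_1)_\xi\big)=\Phi_X,\qquad\nu\big(X,(dF_1)_\xi^{[p]}\big)=-F_2(\xi)\,\Phi_X.
\end{equation}
\end{Lemma}

\begin{proof}
For $Y\in\L$ we have
\begin{equation}\label{lie}
\nu(X,[X,Y])=(X-\dv X)\big(\nu(X,Y)\big).
\end{equation}
Indeed, this is immediate for $Y=\del_x,\del_y$, and both sides obey the same Leibniz rule when $Y$ is multiplied by a function. Next, $f\,(X-\dv X)(h)+h\,(X+2\dv X)(f)=\dv(fhX)$ has zero residue. Taking $h=\nu(X,Y)$, we get
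\begin{equation}\label{parts}
\omega(fX,[X,Y])=-\omega\big((X+2\dv X)(f)\,X,\,Y\big)\qquad(f\in\O).
\end{equation}
With $Y=X^{[p]}$, formula \eqref{lie} says that $X(\Phi_X)=\Phi_X\dv X$. So $X+2\dv X$ kills $f=\Phi_X^{p-2}$. For this $f$ and all $Y$ we obtain $\xi([fX,Y])=\omega(fX,[X,Y])=0$. Thus $H(\xi)\in\L_\xi$.

Let $\zeta\in\L^*$ and $Y=J\zeta$. The derivative of $X\mapsto X^{[p]}$ in the direction $Y$ is $(\ad X)^{p-1}Y$. Applying \eqref{parts} $p-1$ times, we find
$$\zeta\big((dF_1)_\xi\big)=\omega(Y,X^{[p]})+\omega\big(X,(\ad X)^{p-1}Y\big)=\omega(Y,X^{[p]})+\omega(q_XX,Y)=\zeta(X^{[p]}-q_XX).$$
This gives $(dF_1)_\xi$ and the first formula in \eqref{nu}. All iterated commutators of $X^{[p]}$ and $q_XX$ lie in $\O X$. Hence Jacobson's formula, \eqref{hoch} and the Cayley--Hamilton theorem yield
$$(X^{[p]}-q_XX)^{[p]}\equiv(X^{[p]})^{[p]}-q_X(0)^pX^{[p]}\equiv-F_2(\xi)X^{[p]}\pmod{\O X},$$
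which gives the second.
\end{proof}

\subsection{}
If $C=c(y)\del_y$, then $\del_x-x^{p-1}C$ agrees with $\del_x$ on $x\O$. Evaluating its $p$-th power on $x$ and $y$ and using $(p-1)!=-1$, we get
\begin{equation}\label{pth}
(\del_x-x^{p-1}C)^{[p]}=C.
\end{equation}
Put $\Delta=\del_x-x^{p-1}\del_y$ and $\eta=J^{-1}\Delta$. Then $\Delta^{[p]}=\del_y$, $\Phi_\Delta=1$ and $q_\Delta=0$, so that
\begin{equation}\label{eta}
w(\eta)=1,\qquad(dF_1)_\eta=\del_y,\qquad H(\eta)=\Delta.
\end{equation}
The {\it slice} is the affine plane $\Sigma=\eta+\L_{(0)}^\perp$. It has coordinates $a=\xi(\del_y)$ and $b=\xi(\del_x)$, which vanish at $\eta$. For $f\in S$ and $\xi\in\Sigma$ we have
\begin{equation}\label{along}
(df)_\xi\equiv\frac{\del f|_\Sigma}{\del b}(\xi)\,\del_x+\frac{\del f|_\Sigma}{\del a}(\xi)\,\del_y\pmod{\L_{(0)}}.
\end{equation}
Define $\mu\colon\k^\times\to G$ by $\mu(t)x=tx$ and $\mu(t)y=t^py$. A semi-invariant of weight $m$ has $\mu$-weight $(p+1)m$.

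\begin{Lemma}\label{slice}
{\rm(i)} We have $\L_\eta=\k\Delta\oplus\k\del_y$, and $G\Sigma$ contains an open neighbourhood of $\eta$. In particular, a nonzero semi-invariant in $S$ has nonzero restriction to $\Sigma$.

{\rm(ii)} If $f\in S_\ell$ has $\mu$-weight $(p+1)m$ and $a^Ab^B$ occurs in $f|_\Sigma$, then
\begin{equation}\label{wt}
r\ell-(p+1)m=(p-1)\big((p+1)A+pB\big).
\end{equation}

{\rm(iii)} We have $F_1|_\Sigma=a$ and $w|_\Sigma=1$. Both $F_1$ and $w$ are irreducible.
\end{Lemma}

\begin{proof}
(i) Order the monomials $x^iy^j$ by $i+pj$. Then $\Delta$ sends each nonconstant monomial to a nonzero multiple of the preceding one, so $\ker\Delta=\k$. The fields $\Delta,\del_y$ commute, have zero divergence, and form an $\O$-basis of $\L$. They lie in $\L_\eta$ by \eqref{eta}. Conversely, let $Y=f\Delta+h\del_y\in\L_\eta$. For all $e\in\O$ we have $0=\eta([Y,e\Delta])=-\Res(e\,\Delta(h))$, so $h\in\k$. Then $0=\eta([Y,e\del_y])=\Res Y(e)=-\Res(e\,\Delta(f))$, so $f\in\k$.

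It follows that $\L=\L_\eta\oplus\L_{(0)}$, whence $\L_{(0)}\cdot\eta=\L\cdot\eta=\L_\eta^\perp$. The differential of the action map $G\times\Sigma\to\L^*$ at $(1,\eta)$ therefore has image $\L_\eta^\perp+\L_{(0)}^\perp=\L^*$. So this map is smooth, and hence open, near $(1,\eta)$.

(ii) Only four vectors of the monomial basis of $\L$ are nonzero as functions on $\Sigma$. The vectors $y^{p-1}\del_x$ and $x^{p-1}y^{p-1}\del_y$ restrict to $1$ and have $\mu$-weight $r$. The vectors $\del_y$ and $\del_x$ restrict to $a$ and $b$ and have $\mu$-weights $-p$ and $-1$. Hence $(p+1)m=r(\ell-A-B)-pA-B$, which is \eqref{wt}.

(iii) Equation \eqref{wt} forces $(A,B)=(1,0)$ for $F_1$ and $(A,B)=(0,0)$ for $w$. The coefficients are given by \eqref{eta} and \eqref{along}. Suppose that $F_1$ or $w$ is a product of two polynomials. Both factors are homogeneous, and they are semi-invariant because $G$ is connected. One of them restricts to a nonzero constant on $\Sigma$. Its degree $\ell$ and weight $m$ satisfy $r\ell=(p+1)m$. As $r\equiv1\pmod{p+1}$, we get $\ell\in\{0,p+1\}$, so one factor is a scalar.
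\end{proof}

\begin{Lemma}\label{dH}
Let $f\in S^\L$ be a semi-invariant of weight $p(p-1)(p-2)$ with $f|_\Sigma=\kappa b$, where $\kappa\in\k$. Then $df=\kappa H$.
\end{Lemma}

\begin{proof}
Let $\xi\in\Sigma$. Then $X-\Delta\in x^{p-1}y^{p-1}\L$ and $\Phi_X(0)=1$, so $H(\xi)\equiv\del_x$ modulo $\L_{(0)}$. By \eqref{along} and Lemma~\ref{diff}, $(df)_\xi-\kappa H(\xi)$ lies in $\L_\xi\cap\L_{(0)}$. This intersection is zero at $\eta$, hence on a dense open subset of $\Sigma$. So $df=\kappa H$ on $\Sigma$. The two sides transform in the same way under $G$ by Lemma~\ref{cov}, and $G\Sigma$ is dense in $\L^*$.
\end{proof}

\subsection{}
We can now describe the regular linear functions. The comparison with Pfaffians in the next proof is a standard device; see \cite[Theorem~1.2]{Pan} and \cite[Lemma~2.5]{MP}.

\begin{Proposition}\label{reg}
The following conditions on $\xi\in\L^*$ are equivalent:
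\begin{itemize}
\item[(a)] $H(\xi)\ne0$;
\item[(b)] $(dF_1)_\xi$ and $H(\xi)$ are linearly independent;
\item[(c)] $\xi$ is regular.
\end{itemize}
When they hold, $\dim\L_\xi=2$. The set $\L^*_{\rm sing}$ has codimension at least $2$, and $w$ vanishes on it.
\end{Proposition}

\begin{proof}
If $H(\xi)\ne0$, then $\nu(X,(dF_1)_\xi)=\Phi_X\ne0$, whereas $\nu(X,H(\xi))=0$. So (a) and (b) are equivalent. If $w(\xi)\ne0$, then $\Phi_X$ is a unit and (a) holds. For $X=\del_x-x^{p-1}y\del_y$, formula \eqref{pth} gives $\Phi_X=y$, so that $w(\xi)=0$ but $H(\xi)\ne0$. The zero set of $dF_1\wedge H$ is thus a proper closed subset of the irreducible hypersurface $w=0$, and has codimension at least $2$.

By Lemma~\ref{diff}, $\dim\L_\xi\ge2$ on the dense set where (b) holds, hence everywhere by semicontinuity. Since $\dim\L_\eta=2$, condition (c) means that $\dim\L_\xi=2$. Fix a basis $(e_i)$ of $\L$. Let $\Pi(\xi)\in\bigwedge^2\L$ be the bivector whose coordinates are the signed Pfaffians of the principal submatrices of order $n-2$ of $(\xi([e_i,e_j]))$. It vanishes if $\xi$ is singular, and spans $\bigwedge^2\L_\xi$ if $\xi$ is regular. Hence $\Pi=\gamma\,dF_1\wedge H$ for a nonzero rational function $\gamma$. The denominator of $\gamma$ divides all coordinates of $dF_1\wedge H$, so it is constant by the codimension estimate. Both $\Pi$ and $dF_1\wedge H$ have degree $p^2-1$. Thus $\gamma\in\k^\times$, and (b) is equivalent to (c).
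\end{proof}

\section{The centre of $U(\L)$}

\subsection{}
The element $u$ is the only one that we construct by lifting.

\begin{Proposition}\label{liftu}
There is a semi-invariant $u\in Z$ of weight $p(p-2)$ with $\gr u=F_1$.
\end{Proposition}

\begin{proof}
Extend the standard grading to $S$ and $U$. Lemma~\ref{cov}, applied to scalar substitutions, shows that $F_1$ has standard degree $2p(p-2)$. Choose $u_0\in U_{p+1}$ of that standard degree with symbol $F_1$. Let $\iota$ be the antipode of $U$, that is, the anti-automorphism equal to $-1$ on $\L$. It commutes with $G$ and $\ad\L$, and acts on $U_\ell/U_{\ell-1}$ as $(-1)^\ell$. So $u=\frac12(u_0+\iota(u_0))$ is fixed by $\iota$ and has symbol $F_1$.

Let $c$ be either $[Y,u]$ with $Y\in\L$, or $g(u)-\delta(g)^{p(p-2)}u$ with $g\in G$. By Lemma~\ref{cov}, $c\in U_p$. Since $\iota(c)=c$ and $p$ is odd, in fact $c\in U_{p-1}$. Hence all homogeneous components of $c$ have standard degree at most $(p-1)(2p-3)$. But $\ad Y$ lowers the standard degree by at most one, and $g$ does not lower it. So these components also have degree at least
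$$2p(p-2)-1=(p-1)(2p-3)+(p-4).$$
As $p\ge5$, we conclude that $c=0$.
\end{proof}

\subsection{}
Two lemmas will control the differences $u^p-F_1(\z)$ and $v^p-F_2(\z)$.

\begin{Lemma}\label{count}
Let $f\in S_\ell$ have $\mu$-weight $(p+1)m$, and suppose that $f|_\Sigma\ne0$.
\begin{itemize}
\item[(i)] If $m=p^2(p-2)$ and $\ell<p^2+p$, then $\ell=p^2+1$ and $f|_\Sigma\in\k\,ab$.
\item[(ii)] If $m=p^2(p-1)(p-2)$ and $\ell<p^3-p^2$, then $\ell=pr+1$ and $f|_\Sigma\in\k\,a$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\ell=p^2+p-s$ in (i) and $\ell=p^3-p^2-s$ in (ii), so that $s>0$. Equation \eqref{wt} becomes
$$rs=(p-1)\big(M-(p+1)A-pB\big),$$
where $M=p^2+p$ in (i) and $M=p^2$ in (ii). Since $r$ is prime to $p-1$, the number $s$ is a multiple of $p-1$. Since $2r>p^2+p\ge M$, we must have $s=p-1$. Then $(p+1)A+pB$ equals $2p+1$ in (i) and $p+1$ in (ii). So $(A,B)$ is $(1,1)$ and $(1,0)$, respectively.
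\end{proof}

\begin{Lemma}\label{power}
Let $c\in Z\cap U_\ell$ and $z\in Z_p$ satisfy $c^p-z\in U_{p(\ell-1)+1}$. Put $f=\sigma_\ell(c)$ and $h=\sigma_{p(\ell-1)+1}(c^p-z)$. Then $(dh)_\xi=(df)_\xi^{[p]}$ for all $\xi\in\L^*$.
\end{Lemma}

\begin{proof}
Let $\theta\colon U\to U\otimes\End\O$ be the algebra homomorphism with $\theta(Y)=Y\otimes1+1\otimes Y$ for $Y\in\L$, and put $\nabla e=\theta(e)-e\otimes1$. Expanding $\theta$ on a PBW monomial shows that, for $e\in U_k$,
$$\nabla e\in U_{k-1}\otimes\End\O,\qquad(\sigma_{k-1}\otimes1)(\nabla e)=d(\sigma_ke)\in S_{k-1}\otimes\L.$$
Since $\O$ is a restricted $\L$-module, $\nabla$ vanishes on $Z_p$. Since $c\otimes1$ commutes with $\theta(c)$, we get $\nabla(c^p-z)=(\nabla c)^p$. Now apply $\sigma_{p(\ell-1)}\otimes1$ and evaluate at $\xi$.
\end{proof}

\subsection{}
We come to the main step.

\begin{Proposition}\label{liftv}
There is a semi-invariant $v\in Z$ of weight $p(p-1)(p-2)$ such that $u^p+uv=F_1(\z)$. Its principal symbol is $F_2$, and $dF_2=H$.
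\end{Proposition}

\begin{proof}
The element $c=F_1(\z)-u^p$ is central, lies in $U_{p^2+p-1}$, and is semi-invariant of weight $m=p^2(p-2)$.

{\it Step 1: $c\in uU$.} Suppose not, and choose an element $c'$ of least PBW degree $\ell$ in $c+uU$. Then $\ell<p^2+p$, and $h=\gr c'$ is not divisible by $F_1$. For $g\in G$ the element $g(c')-\delta(g)^mc'$ lies in $uU\cap U_\ell$, so
\begin{equation}\label{modF}
g(h)\equiv\delta(g)^mh\pmod{F_1S}.
\end{equation}
In particular, $h$ is congruent modulo $F_1$ to its component of $\mu$-weight $(p+1)m$. By Lemma~\ref{count}(i), that component restricts on $\Sigma$ to a multiple of $ab$. Let $V$ be the hypersurface $F_1=0$. As $\Sigma\cap V$ is the line $a=0$, the function $h$ vanishes on it. By \eqref{modF}, $h$ then vanishes on $G(\Sigma\cap V)=G\Sigma\cap V$, which contains a neighbourhood of $\eta$ in $V$. Since $F_1$ is irreducible, it divides $h$. This is a contradiction.

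Thus $c=uv$ for some $v\in U$. As $U$ is a domain, $v$ is central and semi-invariant of weight $m-p(p-2)=p(p-1)(p-2)$.

{\it Step 2: the symbol of $v$.} If $c\ne0$, then Lemma~\ref{count}(i) applies to $\gr c=F_1\gr v$. So in any case $v\in U_{p^2-p}$, and $f=\sigma_{p^2-p}(v)$ satisfies $f|_\Sigma=\kappa b$ for some $\kappa\in\k$. By Lemma~\ref{dH}, $df=\kappa H$. Lemma~\ref{power}, applied to $u^p-F_1(\z)=-uv$, gives
$$(dF_1)_\xi^{[p]}=-f(\xi)(dF_1)_\xi-\kappa F_1(\xi)H(\xi).$$
Apply $\nu(X,\cdot\,)$ and use \eqref{nu}. The result is $F_2(\xi)\Phi_X=f(\xi)\Phi_X$. Hence $f=F_2$ wherever $w\ne0$, and so everywhere.

{\it Step 3: $\kappa=1$.} We evaluate $F_2$ at the point $(a,b)=(0,1)$ of $\Sigma$. There $X=\del_x-x^{p-1}C$ with $C=(1+y^{p-1})\del_y$, and $X^{[p]}=C$ by \eqref{pth}. Since $C$ agrees with $\del_y$ on $y^2\O$, we have $C^{p-1}(y)=\del_y^{p-2}(y^{p-1})=-y$. So $C^{[p]}=-C$, and the Cayley--Hamilton theorem gives $\psi(X)=1$. Also $\dv X\in\m^{2p-3}$, so $q_X=(X+2\dv X)^{p-2}(2\dv X)\in\m$. Hence $\kappa=F_2(\xi)=1$.
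\end{proof}

In particular, $F_2$ lies in $S^\L$, is semi-invariant of the same weight as $v$, and satisfies \eqref{grad}.

\begin{Proposition}\label{second}
The second relation in \eqref{rel} holds.
\end{Proposition}

\begin{proof}
The element $w(\z)^{p-2}u$ has PBW degree $pr+1<p^3-p^2$ and weight $p^2(p-1)(p-2)$. So $c=v^p-F_2(\z)-w(\z)^{p-2}u$ is a semi-invariant of that weight, of PBW degree less than $p^3-p^2$. Suppose that $c\ne0$. By Lemma~\ref{count}(ii), $h=\gr c$ has degree $pr+1$ and restricts on $\Sigma$ to a nonzero multiple of $a$. Thus $(dh)_\eta\ne0$. On the other hand, Lemma~\ref{power} applies to $v^p-F_2(\z)$, whose symbol in degree $pr+1$ is $h+w^{p(p-2)}F_1$. By \eqref{eta} it gives $(dh)_\eta+\del_y=\Delta^{[p]}=\del_y$, a contradiction.
\end{proof}

\subsection{}
It remains to show that there are no further generators or relations. The assertion about $S^\L$ is an instance of \cite[Theorem~5.4]{Sk}, but we prove it directly.

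\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
Let $\xi$ be regular and let $R$ be the local ring of $\L^*$ at $\xi$. By Propositions~\ref{reg} and \ref{liftv}, the differentials of $t_1=F_1$ and $t_2=F_2$ at $\xi$ form a basis of $\L_\xi$. Let $t_3,\dots,t_n$ be a basis of a complement to $\L_\xi$ in $\L$. The $t_i-t_i(\xi)$ are local parameters at $\xi$. By Nakayama's lemma, the monomials in the $t_i$ with all exponents less than $p$ form a basis of the free $R^p$-module $R$.

For $i\ge3$ we have $\ad t_i=\sum_{j\ge3}[t_i,t_j]\,\del/\del t_j$, and the matrix $([t_i,t_j])_{i,j\ge3}$ is invertible over $R$. So every $f\in S^\L$ is killed by $\del/\del t_j$ for all $j\ge3$. Hence
$$f=\sum_{0\le i,j<p}c_{ij}^{\,p}F_1^iF_2^j\qquad(c_{ij}\in R).$$
As rational functions the $c_{ij}$ are unique, so they do not depend on $\xi$. They are thus regular on $\L^*_{\rm reg}$, whose complement has codimension at least $2$, and so they are polynomials. This shows that the $F_1^iF_2^j$ form a basis of $S^\L$ over $S^p$.

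Principal symbols of central elements lie in $S^\L$, and $\gr\big(c(\z)u^iv^j\big)=c^pF_1^iF_2^j$ for homogeneous $c\in S$. Induction on the PBW degree shows that the $u^iv^j$ with $0\le i,j<p$ span $Z$ over $Z_p$. Taking symbols shows that they are linearly independent. This proves Theorem~\ref{main1}.

Let $Z'$ be the commutative $Z_p$-algebra on two generators subject to \eqref{rel}. These relations express $u^p$ and $v^p$ through monomials of smaller total degree in $u,v$. So $Z'$ is spanned by the $u^iv^j$ with $0\le i,j<p$. The natural map $Z'\to Z$ sends this spanning set to a basis, and is therefore an isomorphism. Since $Z$ has dimension $n$, it is a complete intersection. The assertions about $w$ are contained in Lemma~\ref{cov} and \eqref{eta}.
\end{proof}

\begin{Remark*}
It is also stated in \cite[1.5]{MP} that $u$ and $v$ generate all central semi-invariants. This needs amending. The central semi-invariant $w(\z)$ does not lie in $\k[u,v]$, because its symbol $w^p$ is nonzero at $\eta$, where $F_1$ and $F_2$ vanish. The three theorems are not affected.
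\end{Remark*}

\section{The Azumaya locus of $U(\L)$}

\subsection{}\label{ss:smooth}
We use the following result of Premet and Skryabin \cite[6.4]{PS99}: {\it the Azumaya locus $\Omega$ is the set of smooth points of $\Specm Z$.}

It can also be recovered from general theorems and what we have proved. By Theorem~\ref{main1}, $N=p^{p^2-1}$. By \cite[Proposition~5.2]{PS99}, the $p$-characters of modules of dimension not divisible by $N$ form a closed set whose associated cone lies in $\L^*_{\rm sing}$. Proposition~\ref{reg} then shows that $U$ is Azumaya in codimension one. Now \cite[Theorem~3.8]{BG} applies to $U$. It says that the Azumaya and smooth loci agree for a prime Noetherian ring which is finite over its centre, Auslander-regular, Macaulay, and Azumaya in codimension one.

\subsection{}
Both inclusions in Theorem~\ref{main3} now come from one matrix.

\begin{proof}[Proof of Theorem~\ref{main3}]
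Fix a basis $(e_i)$ of $\L$, and use $u$, $v$ and $z_i=e_i^p-e_i^{[p]}$ as coordinates on $\mathbb{A}^{n+2}$. Let $P\in\Specm Z$ and $\chi=\Psi(P)$. For $f\in S$ let $f'$ be the row of partial derivatives $\del f(\z)/\del z_i$ at $P$. Its entries are the $p$-th powers of the coordinates of $(df)_\chi$. Put $\alpha=u(P)$, $\beta=v(P)$ and $\tau=w(\chi)^p$. By Theorem~\ref{main2}, $P$ is a smooth point if and only if the Jacobian matrix
$$\begin{pmatrix}\beta&\alpha&-F_1'\\[2pt]-\tau^{p-2}&0&-F_2'+2\alpha\tau^{p-3}w'\end{pmatrix}$$
of \eqref{rel} has rank two. Recall that $p-3>0$.

Suppose that $\chi$ is singular. By Propositions~\ref{reg} and \ref{liftv}, $\tau=0$ and $F_2'=0$. So the second row vanishes.

Suppose that $\chi$ is regular. If $\alpha\tau\ne0$, the first two columns are linearly independent. If $\alpha\tau=0$, the last block has rows $-F_1'$ and $-F_2'$, which are linearly independent by the same two propositions.

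Thus $P$ is smooth exactly when $\chi$ is regular, and the theorem follows from \ref{ss:smooth}.
\end{proof}

\end{document}
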